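# Quantum Bayesian Inference below the Grover Bound for Gravitational Waves

Claude

*Autonomous unpublished manuscript*

## Abstract

Future detectors will follow gravitational-wave chirps for very long times. A chirp with $P$ phase parameters and $N$ frequency bins can require $M\sim N^P$ templates, and existing quantum algorithms take about $N^{(P+1)/2}$ operations to find a matching one. We present a hybrid quantum algorithm that samples the posterior of such a signal with a proven total variation error. At signal-to-noise ratio $\rho$, above a constant multiple of the detection threshold, it uses

$$\tilde O\Big(N+\prod_{j=1}^{P}\max\{1,\,N/\rho^{2j}\}^{1/2}\Big)$$

operations. This count includes data loading and assumes no quantum random access memory. For $P\ge3$ and $\rho$ any positive power of $N$, the cost is polynomially below the Grover scaling $\sqrt M$, and its exponent stays bounded as $P$ grows. For $\rho\ge N^{1/10}$ and every fixed $P$, the algorithm needs $\tilde O(N)$ operations and $\tilde O(\sqrt N)$ qubits. That operation count is optimal up to logarithms.

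## 1. Introduction

The Einstein Telescope (Punturo et al. 2010) and Cosmic Explorer (Evans et al. 2021) will record gravitational waves (GWs) that are much longer and louder than those observed today. Duration makes inference expensive in two ways: each likelihood involves more data, and the posterior occupies a smaller fraction of the prior. Classical pipelines can be very fast on present events once the signal is located (Alvey et al. 2026). The worst-case cost of locating it grows as a high power of the duration.

Quantum algorithms have addressed this problem along two lines. Gao et al. (2022) applied Grover search to a template bank, Miyamoto et al. (2022) reduced the qubit count, and Guo & He (2025, 2026) studied variants. These methods return templates rather than posteriors. The second line uses quantum walks. Building on Escrig et al. (2023), Escrig et al. (2024) introduced qBIRD, which combines a quantum Metropolis walk with repeated reduction of the parameter space. They tested it in simulations with two and four parameters, without a bound on its error or total cost. Harrow & Wei (2020) and Miyamoto (2023) prove error bounds, but their costs depend on a spectral gap for which we know no estimate for chirp posteriors. When the likelihood is a black box, a search over $M$ templates needs $\Omega(\sqrt M)$ queries (Bennett et al. 1997).

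We present a sampler with proven error and proven cost that goes below $\sqrt M$. It renormalizes the data together with the parameter space. A quantum search runs on the narrowest frequency band in which the signal is visible, and it downsamples the data coherently as the parameter cell shrinks. Classical steps then widen the band and draw the samples.

The ingredients have precedents. Growing a coherent search from a short segment is the principle of the pruning method of Kumar & Zackay (2026), and hierarchical searches are older (Brady & Creighton 2000). Our downsampling is relative binning (Cornish 2010; Zackay et al. 2018), applied recursively as in butterfly algorithms (Candès et al. 2009). Nested amplitude amplification comes from Høyer et al. (2003) and Aaronson & Ambainis (2005). Ambainis & Larka (2020) and Vihrovs (2025) accelerate general recursive searches, the latter using quantum random access memory (QRAM). Our contribution is the resulting complexity bound for GW inference, its QRAM-free circuit with a trade-off between qubits and gates, and the proof that the output follows the posterior.

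## 2. Algorithms

### 2.1. GW likelihood

Let $d=h(\vartheta^*)+\zeta\in\mathbb C^N$ be the whitened data, with $N$ a power of two. The real and imaginary parts of the noise $\zeta$ are independent standard normal variables. For a prior $\pi$, the posterior is

$$p_d(\mathrm d\vartheta)\propto\pi(\mathrm d\vartheta)\,\mathcal L(\vartheta),\qquad \mathcal L(\vartheta)=e^{-\|d-h(\vartheta)\|^2/2}. \tag{1}$$

Write $x_k=k/N$ for the position of bin $k$ in the band. We consider chirps

$$h_k(\vartheta)=\frac{\alpha}{\sqrt N}A(x_k)\,e^{iN\psi(x_k;\theta)},\qquad \vartheta=(\theta,\alpha). \tag{2}$$

The phase parameters $\theta$ lie in a fixed box $\Theta\subset\mathbb R^P$, and $\alpha\in\mathbb C$ carries the distance and reference phase. We normalize $N^{-1}\sum_kA(x_k)^2=1$, so the signal-to-noise ratio (SNR) is $\rho=|\alpha^*|$. We assume the following for a constant $B\ge1$.

(i) The known profile $A$ is $B$-Lipschitz, and $1/B\le A\le B$.

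(ii) The phase is
$$\psi(x;\theta)=\sum_{j=1}^P\theta_jx^j+x^{P+1}r(x;\theta).$$
The remainder $r$ is real for real $x$ and analytic within complex distance $1/B$ of $[0,1]$. There, $|r|\le B$ and $|r(x;\theta)-r(x;\theta')|\le B|\theta-\theta'|_\infty$.

(iii) There is no aliasing: $|\partial_x\psi(x;\theta)-\partial_x\psi(x;\theta')|\le6$ on $[0,1]$.

(iv) The profile $A$ and the first $b$ Taylor coefficients of $\psi$ at any point can be computed to $b$ bits with $\mathrm{poly}(b)$ gates. For any box in $(\theta,\mathrm{Re}\,\alpha,\mathrm{Im}\,\alpha)$, we can compute its prior mass and sample the prior conditioned on it.

Condition (ii) takes the first $P$ derivatives of the phase at the band edge as coordinates. Consider a post-Newtonian phase that is a linear combination of $P$ nonconstant terms, each a power of the frequency or its logarithm. Their derivatives are distinct powers, whose Wronskian never vanishes, so a linear change of coordinates gives (ii). Polynomial spin-down models have $r=0$. Nonlinear parameters such as masses and spins are covered locally wherever the map to these derivatives is nonsingular. Condition (iii) says that all templates reach a given frequency within about 95% of the segment length of one another.

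We seek $m$ samples with total variation (TV) error $\varepsilon\le1/2$. Set

$$\Lambda=\ln(mN/\varepsilon),\qquad \nu=C_0\sqrt\Lambda,$$

where $C_0$ is a sufficiently large constant. All constants depend only on $P$, $B$ and $\Theta$, and $\tilde O$ hides powers of $\Lambda$. An operation is a classical gate, a one- or two-qubit gate, or one of the $\tilde O(m)$ calls to the prior. Numbers carry $\mathrm{poly}(\Lambda)$ bits and, as in Miyamoto (2023), rounding is neglected.

### 2.2. Quantum search operator for GW template ranking

Keep only the first $n=\tau N$ bins, with $n$ a power of two. The filter and the natural norm on this band are

$$Z_n(\theta)=\frac1{\sqrt n}\sum_{k<n}d_ke^{-iN\psi(x_k;\theta)},\qquad \|\delta\|_n=N\max_j\tau^j|\delta_j|. \tag{3}$$

For two parameter values, define the phase difference and the match

$$D(y)=N[\psi(\tau y;\theta)-\psi(\tau y;\theta')],\qquad \Gamma_n(\theta,\theta')=\frac1n\sum_{k<n}A(x_k)e^{iD(k/n)}.$$

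The signal contributes $\alpha^*\sqrt\tau\,\Gamma_n(\theta^*,\theta)$ to $Z_n(\theta)$.

**Lemma 1.** Let $R=\|\theta-\theta'\|_n>0$. Uniformly in $n$ and $N$:

(a) $|D|,|D'|,|D''|\le CR$ within distance $1/(2B)$ of $[0,1]$.

(b) For each $\eta>0$ there is $\kappa>0$ such that $\{y\in[0,1]:|D'(y)|\le2\kappa R\}$ has measure at most $\eta$.

(c) There are constants $c_1\le1$ and $R_0$ such that $R\le c_1$ implies $|\Gamma_n|\ge1/(2B)$, and $|\Gamma_n|\ge1/(9B)$ implies $R\le R_0$.

The proof is in Appendix B. A narrow band thus keeps an SNR of order $\rho\sqrt\tau$, but resolves $\theta_j$ only to $1/(N\tau^j)$. The number of cells of size $s$ needed to cover $\Theta$ is of order

$$K_n(s)=\prod_{j=1}^P\max\{1,\,N\tau^j/s\}. \tag{4}$$

The full bank has $M\asymp K_N(1)=N^P$ templates.

We arrange the cells in a tree with root $\Theta$. At each depth, split the longest side in $\|\cdot\|_n$ into nine equal parts, breaking ties by index. Stop at the first depth $H$ where all sides are at most $c_1$. The leaf centers form a grid $\mathcal G_n$. Every $\theta\in\Theta$ is within $c_1$ of this grid, and distinct grid points are at least $c_1/9$ apart.

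The circuit has a base-nine digit register for each depth, a flag qubit, and registers for downsampled data. A cell of size $s$ needs only $\tilde O(s)$ such numbers. The search operator is defined recursively by

$$U_\ell=F_\ell^\dagger W_{\ell+1}F_\ell V_\ell,\qquad W_\ell=-U_\ell I_0U_\ell^\dagger I_1U_\ell. \tag{5}$$

Here $V_\ell$ puts the next digit in uniform superposition, $F_\ell$ computes the child's data from its parent's, and $I_0,I_1$ are reflections. Appendix A constructs these operators and proves the following.

**Proposition 1.** Suppose $\|d\|\le3\sqrt N$, and fix $S\ge1$ and a constant $J$. There is a function $\tilde Z_n$ on $\mathcal G_n$, with $|\tilde Z_n-Z_n|\le1$, that has the following property. Call a point *marked* if $|\tilde Z_n|\ge4\nu$, and suppose at most $J$ points are marked. A QRAM-free circuit with

$$\tilde O\big(n\sqrt{K_n(S)}+\sqrt{K_n(1)}\big)$$

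gates on $\tilde O(S)$ qubits returns either a marked point or "none". If a marked point exists, it returns one with probability at least $1-\varepsilon/(10m)$. A classical algorithm performs the same task in $\tilde O(n+K_n(1))$ operations.

### 2.3. Sampling algorithm

The algorithm is not told $\rho$. The constants $c_2$ and $C_2$ below come from Lemma 3 in Appendix B.

**Step 0. Initialization:** Choose the qubit budget $S$. Set $n=1$ and $J=(18R_0/c_1+1)^P$, and let $G\ge36B^4$ be a fixed power of two.

**Step 1. Quantum seed search:** Run Proposition 1. If it returns "none", double $n$ and repeat, aborting if $n>N$. Otherwise call the result $\hat\theta$ and set $\hat\rho=\nu\sqrt{N/n}$.

**Step 2. Band extension:** While $n<N$, replace $n$ by $\min\{Gn,N\}$. Then replace $\hat\theta$ by the maximizer of $|Z_n|$ among the points of $\mathcal G_n$ within $\|\cdot\|_n$-distance $G^PR_0+1$ of $\hat\theta$.

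**Step 3. Interval reduction:** Define

$$\Omega_0=\{\theta\in\Theta:|\theta-\hat\theta|_\infty\le R_0/N\}\times\{|\mathrm{Re}\,\alpha|,|\mathrm{Im}\,\alpha|\le17B\hat\rho\},$$

$$|\vartheta|_*=\max\{\hat\rho N|\theta|_\infty,\,|\mathrm{Re}\,\alpha|,\,|\mathrm{Im}\,\alpha|\}.$$

Start with $\Omega=\Omega_0$, and let $\beta$ be its diameter in $|\cdot|_*$. While $\beta\ge16\nu/c_2$:

a) Find the maximizer $\hat\vartheta$ of $\mathcal L$ on a grid of mesh $c_2\beta/(4C_2)$ in $\Omega$.

b) Halve $\beta$ and set $\Omega=\{\vartheta\in\Omega_0:|\vartheta-\hat\vartheta|_*\le\beta\}$.

**End. Posterior sampling:** Divide $\Omega$ into boxes $Q$ of side at most $c/\nu$ in $|\cdot|_*$, for a small constant $c$. Let $\vartheta_Q$ be their centers, and let $\tilde{\mathcal L}$ be the compressed likelihood of Appendix C. Choose $Q$ with probability proportional to $\pi(Q)\tilde{\mathcal L}(\vartheta_Q)$ and draw $\vartheta\sim\pi(\cdot\mid Q)$. Accept with probability

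$$\min\{1,\,e^{-3}\tilde{\mathcal L}(\vartheta)/\tilde{\mathcal L}(\vartheta_Q)\}.$$

Allow $O(\Lambda)$ trials for each of the $m$ samples. Any failure produces an arbitrary output.

## 3. Applications and Results

**Theorem 1.** Assume (i)–(iv), and let $\pi$ be any prior supported on $\Theta\times\{12B\nu\le|\alpha|\le\sqrt N\}$. Let $q_d$ be the law of the algorithm's $m$ outputs given $d$.

(a) When $\vartheta^*\sim\pi$ and $d$ follows the model,
$$\mathbb E\,\mathrm{TV}(q_d,\,p_d^{\otimes m})\le\varepsilon.$$

(b) For every $\vartheta^*$ in the support, with probability at least $1-\varepsilon$, the algorithm uses $\tilde O(S)$ qubits and

$$\tilde O\Big(N+m+\frac N{\rho^2}\sqrt{\mathcal K(S)}+\sqrt{\mathcal K(1)}\Big)\ \text{operations},\qquad \mathcal K(S)=\prod_{j=1}^P\max\Big\{1,\frac N{S\rho^{2j}}\Big\}. \tag{6}$$

With a classical Step 1, part (a) still holds and the cost is $\tilde O(N+m+\mathcal K(1))$.

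The proof is in Appendix C. The condition $\rho\ge12B\nu$ is a constant multiple of the usual detection threshold $\sqrt{2\ln M}$ when $m/\varepsilon$ is polynomial in $N$. The prior may be correlated, multimodal, or supported on a lattice as in qBIRD.

To read off exponents, write $\rho^2=N^u$ with $u>0$, and take $m\le N$. Then $\mathcal K(1)=N^E$, where

$$E=\sum_{j=1}^P\max\{0,\,1-ju\}\le\int_0^{1/u}(1-tu)\,\mathrm dt=\frac1{2u}. \tag{7}$$

**Corollary 1.** For every fixed $P$:

(a) With $\tilde O(N/\rho^2)$ qubits, the cost is $\tilde O(N+N^{E/2})$. Its exponent is at most $\max\{1,1/(4u)\}$.

(b) With $\mathrm{poly}(\Lambda)$ qubits, the cost is $\tilde O(N+N^{1-u+E/2})$.

(c) If $\rho\ge N^{1/10}$, the cost is $\tilde O(N)$ with $\tilde O(\sqrt N)$ qubits.

*Proof.* For (a), take $S=N/\rho^2$, so that $\mathcal K(S)=1$. For (b), take $S=1$. For (c), take $S=\sqrt N$. At $u=1/5$ we have $E\le2$ and $\mathcal K(S)\le N^{3/10+1/10}$, so the last two terms of Equation (6) are at most $N$. Both decrease with $\rho$. ∎

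The cost in (c) is optimal up to logarithms without QRAM.

**Proposition 2.** For every model (2) and every $\rho\le\sqrt N-1$, there is a prior supported on $\rho\le|\alpha|\le\rho+1$ with the following property. Any classical or quantum algorithm that accesses the data by reading bins classically must read $\Omega(N)$ bins to achieve $\mathbb E\,\mathrm{TV}(q_d,p_d)\le\varepsilon_0$. Here $\varepsilon_0>0$ is an absolute constant.

This is also proved in Appendix C. Table 1 compares the exponents.

**Table 1.** Exponent of $N$ in the cost. The last two columns have $P=8$.

| Method | Output | Qubits | Exponent | $u=1/10$ | $u=1/5$ |
|---|---|---|---|---|---|
| Exhaustive FFT filtering | template | 0 | $P$ | 8 | 8 |
| Gao et al. (2022) | template | $\tilde O(N)$ | $(P+1)/2$ | 4.5 | 4.5 |
| Miyamoto et al. (2022), fixed thresholds | template | polylog, with data oracle | $(P+1)/2$ | 4.5 | 4.5 |
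| Grover search, unit-cost likelihood | template | – | $P/2$ | 4 | 4 |
| Theorem 1, classical | posterior | 0 | $\max\{1,E\}$ | 4.4 | 2 |
| Corollary 1(b) | posterior | polylog | $\max\{1,1-u+E/2\}$ | 3.1 | 1.8 |
| Corollary 1(a) | posterior | $\tilde O(N^{1-u})$ | $\max\{1,E/2\}$ | 2.2 | 1 |

For $P\ge3$, Corollary 1(a) improves on $P/2$ for every $u>0$. When $E\ge2$ it halves the exponent of our classical algorithm. For $P\ge3$ and $u<1/4$ we have $E>2(1-u)$, so even the version with polylogarithmically many qubits has a smaller exponent than the classical one. These are comparisons between upper bounds. We prove no classical lower bound beyond Proposition 2.

The quantum Metropolis bounds in Miyamoto (2023) scale as $N\Delta^{-1/2}$ with exact likelihoods and as $\sqrt N\Delta^{-3/2}\varepsilon^{-1}$ with estimated ones. They hold per prepared posterior state, omit SNR-dependent factors, and involve the smallest spectral gap $\Delta$ along the annealing path. Equation (6) involves no gap, is polylogarithmic in $1/\varepsilon$, and is additive in the number of samples.

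## 4. Conclusions

We have given a quantum sampler for GW posteriors whose error and full cost are both proved. Narrowing the band shrinks the template bank, and coherent downsampling makes the data length an additive cost. For loud chirps the exponent of $N$ stops growing with the number of phase parameters. For $\rho\ge N^{1/10}$, sampling the posterior costs no more than reading the data, up to logarithms.

The results are asymptotic, and we report no simulations. The hidden constants and powers of $\Lambda$ grow with $P$, and we do not claim a practical advantage at present data lengths. The theorem treats one harmonic in one data stream with a known amplitude profile. It does not cover precession, overlapping sources, or signals below the stated threshold. Whether $E/2$ is the optimal exponent for $u<1/5$ remains open.

## Appendix A. Search Operator Construction

**Cell counts.** Let $\Delta_\ell$ be the longest side of a cell at depth $\ell$. A side that has been split was the longest when it was last split, so its length is at least $\Delta_\ell/9$. Hence

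$$9^\ell\le CK_n(\Delta_\ell). \tag{A1}$$

If $H\ge1$, then $\Delta_H>c_1/9$. Thus $H=O(\log N)$.

**Downsampled data.** At depth $\ell$, divide $[0,1)$ into $s_\ell$ equal intervals, where $s_\ell$ is the smallest power of two that is at least $\max\{\Delta_\ell,2B\}$. Let $t_I$ map the interval $I$ affinely onto $[-1,1]$. For a cell $v$ with center $\theta_v$, define the moments

$$\mu_v(I,p)=\frac1{\sqrt n}\sum_{k/n\in I}d_ke^{-iN\psi(x_k;\theta_v)}\,t_I(k/n)^p,\qquad 0\le p\le(H-\ell)L,$$

where the integer $L$ is chosen below. At a leaf, $Z_n(\theta_v)=\sum_I\mu_v(I,0)$.

Let $v'$ be a child of $v$, and let $D$ be the phase difference between $\theta_{v'}$ and $\theta_v$. Their distance is at most $s_\ell$. Regard $D$ as a function of $t=t_I$. By Lemma 1(a), it differs from its real value at $t=0$ by $O(1)$ on the disk $|t|\le2$. So $|e^{-iD}|\le C_1$ on that disk, for a constant $C_1\ge1$.

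By Cauchy's estimate, the degree-$L$ Taylor polynomial $g_I$ of $e^{-iD}$ satisfies

$$\|g_I\|_1\le2C_1,\qquad \sup_{[-1,1]}|g_I-e^{-iD}|\le C_12^{-L}, \tag{A2}$$

where $\|\cdot\|_1$ sums the absolute values of the coefficients.

Each interval $I'$ at depth $\ell+1$ is a union of intervals $I$ at depth $\ell$. On each of them, $t_{I'}=at_I+b$ with $|a|+|b|\le1$. For $p\le(H-\ell-1)L$, the polynomial

$$g_I(t)(at+b)^p=\sum_q\gamma_{I,p,q}\,t^q$$

has degree at most $(H-\ell)L$ and coefficient norm at most $2C_1$. We compute the child's moments by

$$\tilde\mu_{v'}(I',p)=\sum_{I\subset I'}\sum_q\gamma_{I,p,q}\,\tilde\mu_v(I,q). \tag{A3}$$

Let $e_v=\sum_I\max_p|\tilde\mu_v(I,p)-\mu_v(I,p)|$. Since $n^{-1/2}\sum_{k<n}|d_k|\le\|d\|\le3\sqrt N$,

$$e_{v'}\le2C_1e_v+3C_12^{-L}\sqrt N.$$

Starting from exact moments, some $L=O(\log N)$ therefore gives $e_v\le1$ at every leaf. We set $\tilde Z_n(\theta_v)=\sum_I\tilde\mu_v(I,0)$.

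The registers read and written in Equation (A3) do not depend on $v$. It is therefore an ordinary reversible circuit $F_\ell$ with $\tilde O(s_\ell)$ gates and qubits.

**Data loading.** We may assume $S\le n$, since $K_n(S)=1$ for $S\ge n$. Let $\ell_0$ be the first depth with $\Delta_{\ell_0}\le S$. Either $\ell_0=0$ or $\Delta_{\ell_0}>S/9$, so $9^{\ell_0}\le CK_n(S)$.

The moments at depth $\ell_0$ are computed exactly. For each $k<n$ in turn, evaluate the phase from the digit registers, add the term to the moments of its interval, and uncompute. The value $d_k$ and its interval are classical constants in the circuit. This takes $\tilde O(n)$ gates. All the moment registers together hold $\tilde O(S)$ qubits.

**Amplification.** The operator $W_H$ rotates the flag to $|1\rangle$ with probability $\omega=1/[J(H+1)]$ on marked leaves, and does nothing on other leaves. In Equation (5), $I_1$ negates states with flag 1. The reflection $I_0$ negates the all-zero state of the flag and the digits deeper than $\ell$. Each $W_\ell$ uses the first $\ell$ digits and their moments only as controls, and returns its work registers to zero.

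Let $p_v$ be the probability of flag 1 after applying $W_\ell$ at cell $v$. Let $w_v$ be the sum of $p_{v'}$ over its children. The operator $U_\ell$ gives flag probability $w_v/9$, and $W_\ell$ triples the corresponding angle (Brassard et al. 2002). Hence

$$p_v=\sin^2\!\big(3\arcsin\sqrt{w_v/9}\big)=w_v\,(1-4w_v/27)^2.$$

By induction, $p_v$ is at most $\omega$ times the number of marked leaves below $v$. So $w_v\le1/(H+1)$, and

$$p_v\ge w_v\Big(1-\frac{8}{27(H+1)}\Big).$$

If a marked leaf exists, Bernoulli's inequality shows that the $p_v$ at depth $\ell_0$ sum to at least $\omega/2$.

Now prepare the first $\ell_0$ digits uniformly, load the moments, apply $W_{\ell_0}$, and unload the moments. The flag probability is at least $p_0=\omega9^{-\ell_0}/2$, and the flagged component is supported on marked leaves.

Fixed-point amplification (Yoder et al. 2014) raises any flag probability of at least $p_0$ to at least $1-\delta$. It uses the preparation and its inverse $O(p_0^{-1/2}\log(1/\delta))$ times and preserves the direction of the flagged component. We take $\delta=\varepsilon/(10m)$, measure, and report the leaf if the flag is 1.

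**Cost.** The gate count of $W_\ell$ obeys $T_\ell\le3T_{\ell+1}+\tilde O(s_\ell)$. The total is therefore

$$\tilde O\Big(3^{\ell_0}n+\sum_{\ell\ge\ell_0}3^\ell s_\ell\Big).$$

Put $s=\max\{1,\Delta_\ell\}\in[1,S]$. Equation (A1) gives $3^\ell s_\ell\le Cs\sqrt{K_n(s)}$. By Equation (4), the logarithm of $s\sqrt{K_n(s)}$ is convex in $\ln s$, so its maximum on $[1,S]$ is at an endpoint:

$$3^\ell s_\ell\le C\max\{\sqrt{K_n(1)},\,S\sqrt{K_n(S)}\}.$$

Since $S\le n$, this proves the quantum bound. A classical traversal with $S=n$ costs $\tilde O(n+\sum_\ell9^\ell s_\ell)$. The same convexity argument for $sK_n(s)$ bounds this by $\tilde O(n+K_n(1))$. ∎

## Appendix B. Match and Noise Estimates

**Proof of Lemma 1.** (a) If $y$ is within $1/B$ of $[0,1]$, then $|y|\le2$ and $\tau y$ lies in the domain of $r$. Also $N\tau^{P+1}|\theta-\theta'|_\infty\le R$. Condition (ii) gives $|D(y)|\le CR$, and Cauchy's estimate bounds the derivatives.

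(b) The functions $g=D/R$ are uniformly bounded on a fixed complex neighborhood of $[0,1]$. Each has a Taylor coefficient at 0, of order between 1 and $P$, with modulus one.

Suppose the claim fails along a sequence with $\kappa\to0$. By Montel's theorem, a subsequence converges with its derivatives, uniformly on $[0,1]$, to a nonconstant analytic function $g_\infty$. For every $t>0$, the set $\{|g_\infty'|\le t\}$ then has measure at least $\eta$. This is impossible, because $g_\infty'$ has finitely many zeros in $[0,1]$.

(c) For small $c_1$, part (a) gives $|D|\le\pi/3$ on $[0,1]$. Hence $\mathrm{Re}\,\Gamma_n\ge1/(2B)$.

For large $R$ we use a van der Corput argument. Take $\eta=1/(20B^2)$ in (b). Since $R\le Cn$, the integer $b=\lfloor nR^{-2/3}\rfloor$ is at least $nR^{-2/3}/2$. Split the sum defining $\Gamma_n$ into blocks of $b$ terms. The leftover terms contribute $O(R^{-2/3})$. Let $y_0$ be the left end of a block.

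If $|D'(y_0)|<\kappa R$, then $|D'|\le2\kappa R$ throughout the block, by (a). Such blocks have total length at most $\eta$ and contribute at most $B\eta$.

On any other block, replace $A$ by a constant and $D$ by its tangent line. The error is $O(R^{-1/3})$ per term. The phase step $\phi=D'(y_0)/n$ satisfies $\kappa R/n\le|\phi|\le6$, by (iii). The resulting geometric sum has modulus at most

$$\frac1{|\sin(\phi/2)|}\le\frac{Cn}{\kappa R}\le\frac{2CbR^{-1/3}}\kappa.$$

Thus $|\Gamma_n|\le1/(20B)+O(R^{-1/3})$, which is below $1/(9B)$ once $R$ exceeds a constant $R_0$. ∎

The hypothesis of Theorem 1 implies $12B\nu\le\sqrt N$. We use this below. In particular, a large $C_0$ ensures that $N$ exceeds any required constant.

**Lemma 2.** With probability at least $1-\varepsilon/(10m)$, we have $\|\zeta\|\le2\sqrt N$ and

$$\Big|\frac1{\sqrt n}\sum_{k<n}\zeta_ke^{-iN\psi(x_k;\theta)}\Big|\le\nu, \tag{B1}$$

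$$|\mathrm{Re}\langle\zeta,h(\vartheta)-h(\vartheta')\rangle|\le\nu\|h(\vartheta)-h(\vartheta')\|+1. \tag{B2}$$

These hold simultaneously for all bands, all $\theta,\theta'\in\Theta$, and all amplitudes with real and imaginary parts bounded by $9B^2\sqrt N$.

*Proof.* Gaussian concentration gives $\|\zeta\|\le\sqrt{2N}+\nu\le2\sqrt N$ except with probability $e^{-\nu^2/2}$.

The filter vectors and waveforms are Lipschitz in the parameters with constant $N^{O(1)}$. So a net of $N^{O(1)}$ points approximates each of them within $1/(10\sqrt N)$. On the net, require (B1) with $\nu-1$ in place of $\nu$, and (B2) without the additive 1. Each requirement fails with probability at most $2e^{-(\nu-1)^2/2}$, so a union bound suffices for large $C_0$. Passing from the net to arbitrary parameters changes either inequality by at most 1. ∎

**Lemma 3.** Suppose $\vartheta^*\in\Omega_0$ and $2\hat\rho/B\le\rho\le17B\hat\rho$. There are constants $c_2,C_2>0$ such that, for all $\vartheta,\vartheta'\in\Omega_0$,

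$$\|h(\vartheta)-h(\vartheta')\|\le C_2|\vartheta-\vartheta'|_*,\qquad \|h(\vartheta)-h(\vartheta^*)\|\ge c_2|\vartheta-\vartheta^*|_*.$$

*Proof.* With $n=N$, we have $\|h(\vartheta)-h(\vartheta')\|\le|\alpha-\alpha'|+|\alpha'|\max|D|$. Lemma 1(a) gives the upper bound.

For the lower bound, let $D$ be the phase difference between $\theta^*$ and $\theta$, and put $R=N|\theta-\theta^*|_\infty\le2R_0$. The mean square distance from a constant is at least the variance, so

$$\|h(\vartheta)-h(\vartheta^*)\|^2\ge\frac1{B^2N}\sum_k|\alpha-\alpha^*e^{iD(x_k)}|^2\ge\frac{\rho^2}{2B^2N^2}\sum_{k,k'}|e^{iD(x_k)}-e^{iD(x_{k'})}|^2.$$

Suppose $R>0$. Lemma 1(b) with $\eta=1/2$ gives a point where $|D'|>2\kappa R$. By Lemma 1(a), there is then an interval of constant length on which $|D'|\ge\kappa R$ and $D$ varies by at most 1. Pairs taken from its first and last thirds have $|e^{iD(x_k)}-e^{iD(x_{k'})}|\ge cR$, and they form a constant fraction of all pairs. Hence $\|h(\vartheta)-h(\vartheta^*)\|\ge c\rho R$, which is also true when $R=0$.

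Finally,

$$|\alpha-\alpha^*|=\|h(\theta,\alpha)-h(\theta,\alpha^*)\|\le\|h(\vartheta)-h(\vartheta^*)\|+C\rho R.$$

The two estimates together give the lower bound. ∎

## Appendix C. Proofs of the Main Results

**Proof of Theorem 1.** Fix $\vartheta^*$ and assume the event of Lemma 2, so that $\|d\|\le3\sqrt N$. Its bounds are uniform in the parameters, so they apply to adaptively chosen points. Put $\sigma_n=\rho\sqrt{n/N}$. By (B1),

$$\big||Z_n|-\sigma_n|\Gamma_n|\big|\le\nu,\qquad \big||\tilde Z_n|-\sigma_n|\Gamma_n|\big|\le2\nu,$$

where $\Gamma_n=\Gamma_n(\theta^*,\theta)$.

*Step 1.* Let $n^*$ be the first band with $\sigma_{n^*}\ge12B\nu$. It exists because $\sigma_N=\rho$. Since $\sigma_1\le1$, we have $\sigma_{n^*}<17B\nu$, and so $n^*=O(\Lambda N/\rho^2)$.

For $n\le n^*$, a marked point has $\sigma_n|\Gamma_n|\ge2\nu$, so $|\Gamma_n|>1/(9B)$. By Lemma 1(c), it lies within $R_0$ of $\theta^*$. The grid separation then allows at most $J$ marked points, and Proposition 1 applies.

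At $n=n^*$, the grid point nearest $\theta^*$ has $|\tilde Z_n|\ge6\nu-2\nu$ and is marked. Except with probability $\varepsilon/(10m)$, Step 1 therefore stops at some $n\le n^*$ with $\|\hat\theta-\theta^*\|_n\le R_0$. Assume that it does. Since $|\Gamma_n|\le B$, this band has $2\nu/B\le\sigma_n\le17B\nu$. Equivalently, $2\hat\rho/B\le\rho\le17B\hat\rho$.

There are $O(\log N)$ searches. Each has $n=\tilde O(N/\rho^2)$, and hence $K_n(s)=\tilde O(\mathcal K(s))$ for all $s\ge1$. This gives the last two terms of Equation (6), and also the classical bound.

*Step 2.* Each new band has $\sigma_n\ge12B\nu$, either because $n=N$ or because $\sqrt G\ge6B^2$. The norm grows by a factor of at most $G^P$ per step. So the $O(1)$ candidates include a point within $c_1$ of $\theta^*$. The maximizer satisfies

$$\sigma_n|\Gamma_n|\ge\frac{\sigma_n}{2B}-2\nu\ge\frac{\sigma_n}{3B}.$$

Lemma 1(c) restores $\|\hat\theta-\theta^*\|_n\le R_0$. On reaching $n=N$, we have $\vartheta^*\in\Omega_0$. The cost is $\tilde O(N)$.

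*Step 3.* Both Lemma 3 and (B2) now apply on $\Omega_0$. Writing $h,h',h^*$ for the waveforms at $\vartheta,\vartheta',\vartheta^*$,

$$\ln\frac{\mathcal L(\vartheta)}{\mathcal L(\vartheta')}=\frac{\|h'-h^*\|^2-\|h-h^*\|^2}{2}+\mathrm{Re}\langle\zeta,h-h'\rangle. \tag{C1}$$

Suppose $\vartheta^*\in\Omega$. The grid contains a point whose waveform is at distance $a'\le c_2\beta/4$ from $h^*$. Let $a$ be the corresponding distance for the maximizer. Comparing both points with $\vartheta^*$ through (C1) and (B2) gives

$$-a^2/2+\nu a+1\ge-a'^2/2-\nu a'-1.$$

Thus $(a-\nu)^2\le(a'+\nu)^2+4$, and $a\le a'+4\nu$. By Lemma 3,

$$|\hat\vartheta-\vartheta^*|_*\le\beta/4+4\nu/c_2\le\beta/2.$$

So $\vartheta^*$ remains in $\Omega$. There are $O(\log N)$ rounds of $O(1)$ likelihood evaluations, at total cost $\tilde O(N)$.

*Sampling.* The final $\Omega$ has diameter $O(\nu)$. It contains $O(\Lambda^{P+2})$ boxes $Q$, and $\|h-h^*\|=O(\nu)$ throughout. Within one box, (C1) and (B2) bound the variation of $\ln\mathcal L$ by $C\nu\|h-h'\|+1$. This is at most 2 when $c$ is small.

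Up to a constant,

$$\ln\mathcal L=\mathrm{Re}\,[\bar\alpha Y(\theta)]-\frac{|\alpha|^2}2,\qquad Y(\theta)=\frac1{\sqrt N}\sum_kd_kA(x_k)e^{-iN\psi(x_k;\theta)}.$$

On $\Omega_0$ we have $\|\theta-\hat\theta\|_N\le R_0$. Apply the expansion (A2) once about $\hat\theta$, with $O(1)$ intervals and $L=O(\Lambda)$. After computing the moments of $d_kA(x_k)$ at cost $\tilde O(N)$, each evaluation of $Y$ costs $\tilde O(1)$. This defines $\tilde{\mathcal L}$, with

$$|\ln\tilde{\mathcal L}-\ln\mathcal L|\le\xi:=\varepsilon/(100m).$$

Hence $\ln\tilde{\mathcal L}$ varies by at most 3 in each box. Each trial is accepted with probability at least $e^{-6}$, and accepted draws have law proportional to $\pi\tilde{\mathcal L}$ on $\Omega$. This law is within TV distance $3\xi$ of $p_d(\cdot\mid\Omega)$. With $O(\Lambda)$ trials, a given sample fails with probability at most $\varepsilon/(10m)$. The cost is $\tilde O(N+m)$, which completes part (b).

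*Total variation.* Now let $\vartheta^*\sim\pi$, and set $\Omega=\emptyset$ if the algorithm aborts. The analysis above fails with probability at most $\varepsilon/(5m)$.

Given $d$, the true parameter has law $p_d$ and is independent of the algorithm's measurement outcomes. It is therefore independent of $\Omega$, and

$$\mathbb E\,p_d(\Omega^c)=\Pr[\vartheta^*\notin\Omega]\le\varepsilon/(5m).$$

The two properties used for sampling are the accuracy of $\tilde{\mathcal L}$ and its variation within boxes. Both are determined by $d$ and the algorithm's state after Step 3. When they hold, the conditional law of the output is within

$$m\,\big[p_d(\Omega^c)+3\xi+\varepsilon/(10m)\big]$$

of $p_d^{\otimes m}$. Averaging, and using the convexity of TV distance,

$$\mathbb E\,\mathrm{TV}(q_d,p_d^{\otimes m})\le\frac\varepsilon{5m}+\frac\varepsilon5+\frac{3\varepsilon}{100}+\frac\varepsilon{10}<\varepsilon.\qquad∎$$

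**Proof of Proposition 2.** Fix $\theta$, and let $\alpha$ equal $\rho$ or $\rho+1$ with equal probability. The two waveforms are at distance 1. If $p$ is the posterior probability of the first, a posterior draw equals the truth with probability

$$\mathbb E[p^2+(1-p)^2]=\tfrac12+c_0,$$

where $c_0>0$ is an absolute constant.

Each bin read contributes at most $B^2/(2N)$ to the relative entropy between the two hypotheses. By the chain rule and Pinsker's inequality, an algorithm that adaptively reads at most $b$ bins is correct with probability at most $\tfrac12+\tfrac B4\sqrt{b/N}$. Given $d$, its output is independent of the truth, so

$$\mathbb E\,\mathrm{TV}(q_d,p_d)\ge c_0-\tfrac B4\sqrt{b/N}.$$

Taking $\varepsilon_0=c_0/2$ forces $b\ge4c_0^2N/B^2$. ∎
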